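\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}

\title{\bf A short proof of the winding law for a revolving random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Bosi, Hu and Peres proved that the random walk on a square lattice with oppositely oriented half-planes makes $(1+o(1))\frac{1}{2\pi}\log n$ turns around the origin in $n$ steps, almost surely. We give a short martingale proof. A separate renewal argument finds the exact tail asymptotics of the return time on the companion recurrent lattice.
\end{abstract}

\section{Introduction}

The winding angle of planar Brownian motion at time $t$ is of order $\log t$, and it remains random on that scale \cite{Spitzer}. The same holds for simple random walk on $\ZZ^2$ \cite{Belisle}. A process that is driven around the origin in one direction can obey a law of large numbers instead. The classical example is the pair formed by Brownian motion and its integral \cite{McKean}; see \cite{PS} for stable versions.

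Oriented lattices supply discrete examples. Campanino and Petritis \cite{CP} introduced a lattice $\mathbb G_1$ whose horizontal edges point right in the upper half-plane and left in the lower one, and showed that its random walk is transient. Changing the edges out of the $x$-axis gives a lattice $\mathbb G_2$, proposed in \cite{MPW}, whose walk is recurrent. Bosi, Hu and Peres \cite{BHP} proved a strong law for the windings on $\mathbb G_1$ and estimated the return time on $\mathbb G_2$.

The purpose of this paper is to give a simpler proof of their strong law. The generating function with which the proof begins also leads quickly to a sharper form of their return time estimate.

\subsection{Models and results}

The directed graph $\mathbb G_1$ has vertex set $\ZZ^2$ and three edges out of each vertex $(x,y)$. Two lead to $(x,y\pm1)$. The third leads to $(x+1,y)$ if $y\ge0$, and to $(x-1,y)$ if $y<0$. Let $(M_n)_{n\ge0}$ be the simple random walk on $\mathbb G_1$ from the origin. Set $R_0=0$, let $R_k$ be the $k$-th time at which a vertical step lands on the $x$-axis, and write $M_{R_k}=(Z_k,0)$. As in \cite{BHP}, the number of half windings by time $R_k$ is
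\[
K_k:=\#\{0\le j<k:\ Z_jZ_{j+1}<0\ \text{ or }\ Z_j=0<Z_{j+1}\},
\]
and the winding number is $\mathcal N(n):=K_k/2$ for $R_k\le n<R_{k+1}$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1]{BHP}}]\label{thm:wind}
\[
\frac{\mathcal N(n)}{\log n}\to\frac1{2\pi}\quad\text{a.s.}
\]
\end{theorem}

The proof in \cite{BHP}, the only earlier one known to us, first treats an auxiliary process by the Chung--Feller theorem and a covariance estimate. It then establishes a local limit theorem on $\mathbb G_1$, and transfers the result by controlling six families of exceptional events.

We work with $Z$ itself and compare $K_k$ with $\log|Z_k|$. From a distant point $x$, one step of $Z$ changes the sign with probability about $2c|x|^{-1/2}$, where $c$ is a constant. The same step increases $\log|Z|$ by about $2\pi c|x|^{-1/2}$ on average. The strong law for martingales therefore gives $\log|Z_k|\sim\pi K_k$. What remains is that distance and time agree on the logarithmic scale, and crude bounds suffice for this.

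Sign changes of random walks were studied by Chung and Kac \cite{CK} and by Erd\H os and Hunt \cite{EH}. The result closest to our approach is the strong law of Kyprianou and Vakeroudis \cite[Theorem 1.4]{KV} for the upcrossings of a stable process, which rests on the Lamperti--Kiu representation \cite{CPR}. The sum $\sum_j|X_j|^{-1/2}$ used below is a discrete version of the clock in that representation. Observing the walk on the axis goes back to \cite{CP}, and drift estimates of the kind we need are familiar from the Lyapunov function method \cite{MPW}. We use none of the results of these papers.

\medskip

The graph $\mathbb G_2$ has the same edges as $\mathbb G_1$ out of vertices with $y\neq0$. The only edge out of $(x,0)$ goes up if $x<0$ and down if $x>0$, and the origin has just its two vertical edges. Let $\tau$ be the first return time to the origin of the simple random walk on $\mathbb G_2$ started there.

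\begin{theorem}\label{thm:tail}
\[
\PP(\tau>k)\sim\frac{1+\sqrt5}{2}\cdot\frac{\pi}{\log k}\qquad\text{as }k\to\infty.
\]
\end{theorem}

This strengthens \cite[Theorem 4]{BHP}, where the tail is shown to be $(\log k)^{-1+o(1)}$. The proof identifies a return to the origin with a common point of two independent renewal sets. Products of two renewal sequences already appear in Kemperman's recurrence criterion for oscillating walks \cite{Kemperman} (see also \cite{Bremont}), and the first common point is studied in much greater generality by Alexander and Berger \cite{AB}.

The other two theorems in the introduction of \cite{BHP}, namely the local limit theorem and a limit law for a continuous analogue of the walk on $\mathbb G_2$, are neither used nor reproved here.

\subsection{Organization of the paper}

Section \ref{sec:G1} contains the whole proof of Theorem \ref{thm:wind}. We find the step distribution of $Z$ in Section \ref{sec:axis}, bound its growth in Section \ref{sec:escape}, and count its sign changes in Section \ref{sec:signs}. The theorem follows in Section \ref{sec:wind}. Section \ref{sec:G2} proves Theorem \ref{thm:tail}, using only Section \ref{sec:axis}.

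\section{Random walk on $\mathbb G_1$}\label{sec:G1}

\subsection{The walk on the axis}\label{sec:axis}

The steps of $M$ are up, down or horizontal with probability $1/3$ each, independently of one another. In particular all $R_k$ are finite. By the strong Markov property and horizontal translation invariance, the pairs $(R_k-R_{k-1},\,Z_k-Z_{k-1})$ are i.i.d. Put $\xi_k:=Z_k-Z_{k-1}$ and $\xi:=\xi_1$.

Let $\eta$ be the number of horizontal steps that a walk started at height $1$ takes before reaching the axis, and let $\phi(s):=\EE s^\eta$. Conditioning on the first step gives $3\phi=1+s\phi+\phi^2$. For $0\le s<1$ only the smaller root lies in $[0,1]$, so
\begin{equation}\label{eq:phi}
\phi(s)=\frac{3-s-\sqrt{5-s}\,\sqrt{1-s}}{2}.
\end{equation}
By analyticity and continuity, this holds for all complex $|s|\le1$.

To read off coefficients we use an elementary fact. Let $\gamma>0$, and suppose that $(1+|j|)^\gamma a_j$ is bounded on $\ZZ$ and that $b_j$ decays exponentially in $|j|$. Then, as $j\to+\infty$ or as $j\to-\infty$,
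\begin{equation}\label{eq:conv}
|j|^\gamma a_j\to a\quad\text{implies}\quad |j|^\gamma\sum_i b_ia_{j-i}\to a\sum_i b_i .
\end{equation}
This is dominated convergence, since $1+|j|\le(1+|i|)(1+|j-i|)$.

\begin{lemma}\label{lem:step}
With $c=1/(4\sqrt\pi)$, we have $\PP(\xi=j)\sim c|j|^{-3/2}$ as $j\to\pm\infty$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $-\sqrt{1-s}$ are asymptotic to $j^{-3/2}/(2\sqrt\pi)$. Those of $\frac12\sqrt{5-s}$ decay exponentially and sum to $1$. So \eqref{eq:phi} and \eqref{eq:conv} give $\PP(\eta=j)\sim2cj^{-3/2}$. The walk takes a geometric number $\zeta$ of steps along the axis and then leaves it upward or downward. Hence
\begin{equation}\label{eq:xi}
\xi\overset{d}{=}\zeta+\varepsilon\eta,
\end{equation}
where $\varepsilon$ is a fair sign and $\zeta,\varepsilon,\eta$ are independent. Apply \eqref{eq:conv} once more.
\end{proof}

\subsection{Rate of escape}\label{sec:escape}

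\begin{lemma}\label{lem:escape}
Almost surely $|Z_k|\to\infty$, and $\log|Z_k|\sim\log R_k\sim2\log k$ as $k\to\infty$ through the powers of $2$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} we have $\phi(e^{i\theta})=1-\sqrt{-i\theta}+O(|\theta|)$, so that $|\phi(e^{i\theta})|=1-\sqrt{|\theta|/2}+O(|\theta|)$. Also $|\phi(e^{i\theta})|<1$ for $0<|\theta|\le\pi$, because $\eta$ can take both values $0$ and $1$. In view of \eqref{eq:xi}, there is $b>0$ with $|\EE e^{i\theta\xi}|\le|\phi(e^{i\theta})|\le e^{-b\sqrt{|\theta|}}$ on $[-\pi,\pi]$. Fourier inversion gives
\[
\sup_z\PP(Z_k=z)\le\frac1{2\pi}\int_{\mathbb R}e^{-bk\sqrt{|\theta|}}\,d\theta=O(k^{-2}).
\]
By Borel--Cantelli each integer is visited finitely often, so $|Z_k|\to\infty$. Moreover, for $0<\delta<1$ the probabilities $\PP(|Z_k|\le k^{2-\delta})=O(k^{-\delta})$ are summable over the powers of $2$. Along these, $\liminf\log|Z_k|/\log k\ge2$ a.s.

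Since $|Z_k|\le R_k$, it remains to bound $R_k$ from above. The number $\sigma$ of vertical steps up to time $R_1$ is the return time of simple random walk on $\ZZ$, so $\PP(\sigma>n)=O(n^{-1/2})$. We have $\EE[R_1\mid\sigma]=3\sigma/2$, so Jensen's inequality gives $\EE R_1^\beta<\infty$ for $0<\beta<1/2$. By the law of large numbers, $R_k^\beta\le\sum_{j=1}^k(R_j-R_{j-1})^\beta=O(k)$ a.s. Letting $\beta\uparrow1/2$ yields $\limsup\log R_k/\log k\le2$.
\end{proof}

\subsection{Sign changes}\label{sec:signs}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:spiral}
Almost surely, $\log|Z_k|\sim\pi K_k$ as $k\to\infty$.
\end{proposition}

To avoid zero, put $X_k:=Z_k-\frac12$. Both quantities in the proposition are essentially sums of a function of the relative steps $\xi_{j+1}/X_j$. The two functions, defined for $v\ne-1$, are
\[
f(v):=\log|1+v|\qquad\text{and}\qquad\chi(v):=\mathbf 1_{\{v<-1\}}.
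\]
Write $I(g):=\int_{\mathbb R}g(v)|v|^{-3/2}\,dv$. Clearly $I(\chi)=2$. Pairing $v$ with $-v$ and substituting $v=t^{-2}$, we get
\[
I(f)=\int_0^\infty\frac{\log|1-v^2|}{v^{3/2}}\,dv=2\int_0^\infty\log|1-t^{-4}|\,dt=2\pi.
\]
Indeed, the last integrand has the primitive $t\log|1-t^{-4}|+\log\big|\frac{t+1}{t-1}\big|+2\arctan t$, which is continuous across $t=1$ and has limits $0$ and $\pi$ at $0$ and $\infty$.

\begin{lemma}\label{lem:drift}
Let $g$ be one of $f$, $f^2$ and $\chi$. Then $|x|^{1/2}\,\EE g(\xi/x)$ is bounded on $x\in\ZZ+\frac12$ and tends to $cI(g)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
For real $u$, let $j=j(u)$ be the integer nearest to $ux$, and let $v=j/x$. Then
\[
|x|^{1/2}\,\EE g(\xi/x)=\int_{\mathbb R}|x|^{3/2}\,\PP(\xi=j)\,g(v)\,du .
\]
For $u\ne0,-1$, the integrand tends to $c|u|^{-3/2}g(u)$ by Lemma \ref{lem:step}. It suffices to dominate it.

The integrand vanishes when $j=0$. Otherwise $|v|$ and $|1+v|$ are both at least $1/(2|x|)$, which is at least $|u-v|$. Hence $|u|\le2|v|$ and $|1+u|\le2|1+v|$. Each of our three functions satisfies $|g(v)|\le C|v|\,|1+v|^{-3/4}$, as one sees by looking near $0$, $-1$ and $\pm\infty$. By Lemma \ref{lem:step}, the absolute value of the integrand is therefore at most
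\[
C'|v|^{-1/2}|1+v|^{-3/4}\le C''|u|^{-1/2}|1+u|^{-3/4}.
\]
The right side is integrable and does not depend on $x$.
\end{proof}

We recall the strong law for a square-integrable martingale $D$ with $D_0=0$ and predictable quadratic variation $\langle D\rangle$ \cite[\S\S12.13--12.14]{Williams}. Almost surely, $D_k$ converges if $\langle D\rangle_\infty<\infty$, and $D_k/\langle D\rangle_k\to0$ otherwise.

\begin{proof}[Proof of Proposition \ref{prop:spiral}]
Let $A_k:=\sum_{j=0}^{k-1}|X_j|^{-1/2}$. For $g\in\{f,\chi\}$ put $h(x):=\EE g(\xi/x)$, and write
\[
\sum_{j=0}^{k-1}g(\xi_{j+1}/X_j)=\sum_{j=0}^{k-1}h(X_j)+D_k .
\]
Then $D$ is a martingale. By Lemma \ref{lem:drift} applied to $g^2$, it is square-integrable and $\langle D\rangle_k\le CA_k$. Thus $D_k=o(A_k)+O(1)$ a.s. Since $|X_j|\to\infty$, Lemma \ref{lem:drift} applied to $g$ gives $h(X_j)=(cI(g)+o(1))|X_j|^{-1/2}$. Consequently, almost surely,
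\begin{equation}\label{eq:sum}
\sum_{j=0}^{k-1}g(\xi_{j+1}/X_j)=(cI(g)+o(1))A_k+O(1).
\end{equation}

Now $1+\xi_{j+1}/X_j=X_{j+1}/X_j$. For $g=f$, the left side of \eqref{eq:sum} telescopes to $\log|2X_k|$. For $g=\chi$ it counts the sign changes of $X$, and so equals $K_k+O(1)$, because only finitely many $Z_j$ vanish. Hence
\[
\log|2X_k|=(2\pi c+o(1))A_k+O(1),\qquad K_k=(2c+o(1))A_k+O(1).
\]
The first relation forces $A_k\to\infty$. Dividing it by the second proves the proposition.
\end{proof}

\subsection{Winding of the random walk on $\mathbb G_1$}\label{sec:wind}

\begin{proof}[Proof of Theorem \ref{thm:wind}]
Let $k$ run through the powers of $2$. By Proposition \ref{prop:spiral} and Lemma \ref{lem:escape}, almost surely $\pi K_k\sim\log R_k\sim\log R_{2k}$. For $R_k\le n<R_{2k}$, monotonicity gives
\[
\frac{K_k}{2\log R_{2k}}\le\frac{\mathcal N(n)}{\log n}\le\frac{K_{2k}}{2\log R_k},
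\]
and both bounds tend to $1/(2\pi)$.
\end{proof}

\section{Random walk on $\mathbb G_2$}\label{sec:G2}

\subsection{Two renewal sets}

The walk on $\mathbb G_2$ can be built from two independent i.i.d.\ sequences of excursions from the axis, one of upper and one of lower excursions, each used in order. Let $S_i^+$ and $S_i^-$ be the numbers of horizontal steps in the first $i$ upper and the first $i$ lower excursions. These are independent random walks with steps distributed as $\eta$. Let $\Lambda^\pm:=\{S_i^\pm:i\ge0\}$, and let $H$ be the least positive element of $\Lambda^+\cap\Lambda^-$. By \eqref{eq:phi},
\[
q:=\PP(\eta>0)=\frac{\sqrt5-1}2 .
\]

\begin{lemma}\label{lem:H}
We have $\PP(H>h)\sim\pi/(q^2\log h)$. In particular $H<\infty$ a.s.
\end{lemma}

\begin{proof}
Each $\Lambda^\pm$ is a renewal set whose gaps have the law of $\eta$ given $\eta>0$. So $u_h:=\PP(h\in\Lambda^+)$ satisfies
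\[
\sum_{h\ge0}u_hs^h=\frac q{1-\phi(s)}=\frac q2\Big(1+\frac{\sqrt{5-s}}{\sqrt{1-s}}\Big),
\]
and \eqref{eq:conv} gives $u_h\sim q/\sqrt{\pi h}$. The intersection $\Lambda^+\cap\Lambda^-$ is a renewal set with first gap $H$, and it contains $h$ with probability $u_h^2$. Thus, as $s\uparrow1$,
\[
\sum_{h\ge0}\PP(H>h)s^h=\frac{1-\EE s^H}{1-s}=\frac1{(1-s)\sum_h u_h^2s^h}\sim\frac{\pi}{q^2(1-s)\log\frac1{1-s}}.
\]
We conclude by the Tauberian theorem \cite[XIII.5, Theorem 5]{Feller}: if $a_h\ge0$ is monotone, $\ell$ is slowly varying and $\sum_h a_hs^h\sim(1-s)^{-1}\ell(\frac1{1-s})$ as $s\uparrow1$, then $a_h\sim\ell(h)$.
\end{proof}

\subsection{Tail of the return time}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $L$ be the number of horizontal steps up to time $\tau$. By symmetry we may assume that the first step is upward. If $S_1^+=0$, then $L=0$. The event $\{S_1^+>0\}$ has probability $q$ and is independent of $(\Lambda^+,\Lambda^-)$, since zero steps do not affect these sets. We claim that $L=2H$ on this event.

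After $i\ge1$ upper and $j\ge0$ lower excursions, the walk is at $(S_i^+-S_j^-,0)$. Its next excursion is an upper one if $S_i^+<S_j^-$, and a lower one if $S_i^+>S_j^-$. So until time $\tau$ only the strictly smaller sum advances. Initially $S_1^+\le H$ and $S_0^-=0$, and $H$ belongs to both $\Lambda^+$ and $\Lambda^-$. Hence neither sum passes $H$ by time $\tau$. As $S^\pm_i\to\infty$, this forces $\tau<\infty$. At time $\tau$ the two sums have a common positive value, which can only be $H$. This proves the claim, and Lemma \ref{lem:H} gives
\[
\PP(L>k)=q\,\PP(2H>k)\sim\frac{\pi}{q\log k}.
\]

It remains to compare $L$ with $\tau$. At least $\lfloor k/2\rfloor$ of the first $k$ steps start off the axis, and the successive steps that start off the axis are horizontal independently with probability $1/3$. So $\PP(\tau>k,\ L\le k/10)=O(1/k)$ by Chebyshev's inequality. Since $L\le\tau$,
\[
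\PP(L>k)\le\PP(\tau>k)\le\PP(L>k/10)+O(1/k).
\]
Both bounds are asymptotic to $\pi/(q\log k)$, and $1/q=(1+\sqrt5)/2$.
\end{proof}

\end{document}
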